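# An Exact Transfer from Empirical to True MDPs and Its Application to Truthful Learning of Dynamic VCG Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of learning the dynamic VCG mechanism in an episodic Markov decision process (MDP) with unknown transitions. Qiu et al. [QLM+22] achieve the optimal regret $\tilde O(T^{2/3})$ over $T$ episodes, but their mechanism is only approximately truthful and approximately individually rational. For finite MDPs, we give two mechanisms with the same dependence on $T$ that are **exactly truthful** and **exactly individually rational**.

- The first runs in *polynomial time*. It needs the agents to report their reward functions, and the seller to have an action that allocates nothing.
- The second applies to *every finite MDP* and needs only *noisy samples* of the reported rewards. Its regret is polynomial in the size of the MDP, but its running time is exponential.

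Both rest on a transformation that executes any stable plan, computed from finitely many sampled transitions, so that its expected visit frequencies in the true environment equal its expected frequencies in a slightly discounted empirical model.

## 1 Introduction

A mechanism that learns its environment is usually less truthful than one that knows it. Estimation error changes the allocation, and an agent may profit from a report that offsets the error. We ask whether this loss of incentives is a necessary cost of learning in *dynamic mechanism design*.

A seller controls an MDP for $T$ episodes, and each of $n$ agents has a private reward for every state and action. When the transitions are known, the seller can follow a welfare-maximizing policy and charge VCG prices [PS03, BV10]. When they are unknown, both the policy and the prices must be learned.

Kandasamy et al. [KGJS23] studied the stateless problem. Qiu et al. [QLM+22] treated episodic MDPs and showed that the optimal regret for learning the VCG outcome grows as $T^{2/3}$. Lyu et al. [LWKY22] considered offline data, and Leon and Etesami [LE25] considered the average-reward setting. The three results for MDPs bound the gain from misreporting but do not eliminate it. This leaves open whether exact truthfulness is compatible with learning an MDP. We show that it is.

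> **Result I:** In every finite episodic MDP, the dynamic VCG mechanism can be learned by an **exactly truthful** and individually rational mechanism with regret $\tilde O(T^{2/3})$, up to factors polynomial in the size of the MDP.

> **Result II:** If the seller can allocate nothing and the agents report their reward functions directly, the same holds in **polynomial time** and with ex-post individual rationality.

Both results use a transformation that does not involve incentives.

> **Result III:** Any plan that is stable under replacing one sampled transition can be executed with **no bias at all** between its discounted empirical occupancy and its true occupancy. This holds for every sample size.

### 1.1 Our Results and Techniques

The MDP has $S$ states, $A$ actions and horizon $H$. The *occupancy* of a policy lists the probability with which it plays each state-action pair at each step. An agent's expected reward is the inner product of her reward vector with the occupancy. Following [QLM+22], a misreport is a different reward function, which we take to be fixed in advance.

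**Informal Theorem 1.** *There is an exactly truthful, individually rational mechanism with no expected deficit whose regret, for welfare and for each agent's VCG utility, is $O(nSAH^{7/2}T^{2/3})$ plus a term of lower order in $T$.*

**Informal Theorem 2.** *The exponent $2/3$ is optimal, even without truthfulness. Moreover, if rewards are noisy and agents may vary their misreports over time, then exact truthfulness forces linear regret.*

Thus the restriction to fixed misreports cannot simply be dropped. Our results do have limits. We treat finite MDPs, whereas [QLM+22] also covers linear MDPs. We do not know an efficient version of the general mechanism. We also do not claim that $T^{2/3}$ is optimal for welfare alone.

#### 1.1.1 Our Result for Environments with a Null Action

**Why is an accurate model not enough?** Planning on an estimated model can destroy truthfulness however small the error is. The next example illustrates an obstruction identified by Babaioff et al. [BKS13].

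**Example 1.** One agent values two prizes at $v_1,v_2\in[0,1]$. Action $k$ yields prize $k$ with probability $p_k>0$. The seller holds fixed estimates $\hat p_k>0$ and chooses the action maximizing $\hat p_kv_k$. In a truthful mechanism, all reports that lead to the same action pay the same expected price. The agent must also be indifferent between the actions on the boundary $\hat p_1v_1=\hat p_2v_2$. So $p_1v_1-p_2v_2$ is constant on that line, which forces $\hat p_1/\hat p_2=p_1/p_2$. For any other estimates, no payments make the rule truthful.

Truthfulness follows if the expected occupancy is the gradient of a convex function of the total report [Roc87]. The regularized optimal value of the empirical model is convex, and its gradient is the *empirical* occupancy. Unfortunately the agents receive the *true* occupancy. The two differ even on average, because the planner favors actions whose samples were lucky.

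**Our solution.** After each real transition, we overwrite a random stored sample of the same state-action pair with the observed next state, and recompute the plan. The actions already taken were chosen from the old table. We correct for this by stopping with a small probability, determined by the likelihood of those actions under the two tables. The surviving trajectory is then distributed exactly like a trajectory of the discounted empirical model.

Entropy regularization keeps the stopping probability small. With a null action, stopping yields no further reward, and the construction is complete.

#### 1.1.2 Our Result for General Environments

Without a null action, stopping means following a default policy whose rewards matter to the agents. Every true occupancy then obeys the flow-conservation equations of the unknown transitions. The gradient of an empirical value generally violates them.

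We therefore let the planner see the reports only through *coins*. The bias of a coin is the true advantage of an action over the default policy. The resulting gradient can be implemented, but convexity is no longer automatic: the expectation of a convex function of coin averages need not be convex in the biases. Our main technical step is to restore convexity with a small quadratic term. Capping the planned flow through poorly sampled pairs keeps this term small enough to retain the rate $T^{2/3}$.

### 1.2 Further Related Work

Exactly truthful bandit mechanisms are known for single-parameter agents [DK09, BSS14, BKS15]. Babaioff et al. [BKS13] studied advertisers with several ads, which is a case of our model with $H=2$. They ruled out nontrivial truthfulness for every realization of the clicks, and considered the in-expectation notion that we use. Treating the $A^{SH}$ policies as bandit arms would not give bounds polynomial in the size of the MDP.

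Entropy-regularized welfare maximization is used by Huang and Kannan [HK12]. Dughmi et al. [DHKN17] implement it exactly from samples using Bernoulli factories, with a random and unbounded number of samples. Our budget is fixed, and a given state may never be reached.

Treating a real draw as one of many i.i.d. replicas goes back to Hartline et al. [HKM11]. Our exchange step combines this idea with the replace-one argument of algorithmic stability [BE02] and a Metropolis–Hastings-type correction [Has70]. The soft Bellman recursion is standard [Zie10].

### 1.3 Organization of the Paper

Section 2 fixes the model, and Section 3 collects known tools. Section 4 presents the transfer. Sections 5 and 6 construct one-episode mechanisms for environments with and without a null action. Section 7 applies them to online learning. Appendix A proves the two lower bounds.

## 2 Preliminaries

**The environment.** Every episode starts in state $s_1$. A *pair* $z=(h,s,a)$ consists of a step $h\in[H]$, a state and an action, and $\mathcal Z$ is the set of pairs. Playing $z$ leads to a state drawn from the unknown distribution $P(\cdot\mid z)$. For a vector $t\in\mathbb R^{\mathcal Z}$, let $V^*(t)$ be the maximum of $t\cdot q$ over occupancies $q$. Let $q_t$ be the occupancy of a fixed deterministic policy attaining it. Since $q_t$ has at most $SH$ nonzero entries and total mass $H$,

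$$\sum_z\sqrt{q_t(z)}\le H\sqrt S.\tag{1}$$

We fix a *default action* $a_0$. It is a *null action* if all rewards and reports are required to vanish on pairs that use it. Let $\mathcal R$ be the set of vectors in $[0,n]^{\mathcal Z}$, restricted in this way when $a_0$ is null. Put $B=nH$.

**The agents.** Agent $i$ has a reward vector $r_i\in[0,1]^{\mathcal Z}$ and quasi-linear utility. Before the first episode she chooses a report $b_i\in[0,1]^{\mathcal Z}$. Write $r=\sum_i r_i$, $b=\sum_i b_i$, $r_{-i}=r-r_i$ and $b_{-i}=b-b_i$. We consider two kinds of feedback.

1. **Direct reports.** Rewards are deterministic, and the seller sees each $b_i$.
2. **Sampled reports.** Whenever $z$ is played, agent $i$ receives a fresh random reward in $[0,1]$ with mean $r_i(z)$. The seller sees a fresh random number in $[0,1]$ with mean $b_i(z)$. A truthful agent reports her realized reward.

A mechanism for sampled reports also works with direct reports.

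**Incentives.** A mechanism is *truthful* if, for every $P$ and all reports of the others, reporting truthfully maximizes agent $i$'s expected utility. The expectation includes all data that the mechanism collects. It is *individually rational* (IR) if this expected utility is nonnegative, and *ex-post IR* if the realized utility is always nonnegative. It has *no deficit* if each agent's expected payment is nonnegative.

**Regret.** Agent $i$'s VCG utility per episode is $u_i^*=V^*(r)-V^*(r_{-i})$. With truthful agents, let $U_i$ be her realized total utility, and define

$$\mathrm{Reg}_W=TV^*(r)-\mathbb E[\text{total welfare}],\qquad \mathrm{Reg}_i=\mathbb E|U_i-Tu_i^*|.$$

Expected revenue differs from $T$ times the VCG revenue by at most $\mathrm{Reg}_W+\sum_i\mathrm{Reg}_i$.

**Tables.** Fix integers $m(z)\ge0$. A *table* $\omega$ has a row for each pair $z$, containing $m(z)$ draws from $P(\cdot\mid z)$. All entries are independent. Let $\hat P_\omega(\cdot\mid z)$ be the empirical distribution of row $z$, or zero if the row is empty. For a parameter $K\ge1$, we measure the lack of coverage by

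$$D(t)=\sum_z\big(q_t(z)-m(z)/K\big)^+.$$

Running times count real arithmetic, exponentials, logarithms and draws with specified probabilities at unit cost.

## 3 Tools from the Literature

### 3.1 Convex Potentials

**Definition 1.** A *potential scheme* consists of a rule for running one episode given the total report, and estimators $\hat\Phi(t)$ for $t\in\mathcal R$. For every $P$, there must be a convex differentiable function $\Phi$ on $\mathcal R$ such that, for all $t,b\in\mathcal R$:

1. the episode run with total report $b$ has expected $t$-reward $t\cdot\nabla\Phi(b)$;
2. $\mathbb E\hat\Phi(t)=\Phi(t)$.

Its *error* at $t$ is $\varepsilon(t)=\mathbb E\big(V^*(t)-\hat\Phi(t)\big)^++\Phi(0)^+$.

The following is the usual Groves–Rochet argument [Roc87], in the form we need.

**Lemma 1.** *Given a potential scheme, charge agent $i$*

$$(\text{her total reported reward in the episode})-\hat\Phi(b)+\hat\Phi(b_{-i}).\tag{2}$$

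*The mechanism is truthful and IR, and has no deficit. A truthful agent's realized utility is $\hat\Phi(b)-\hat\Phi(b_{-i})$. Expected welfare under truthful reports is at least $V^*(r)-\varepsilon(r)$. Finally, $\mathbb E|\hat\Phi(t)-V^*(t)|\le2\varepsilon(t)$ for all $t\in\mathcal R$.*

*Proof.* The expected payment is $b_i\cdot\nabla\Phi(b)-\Phi(b)+\Phi(b_{-i})$, which is nonnegative by convexity. The expected utility is

$$\Phi(b)+(r_i-b_i)\cdot\nabla\Phi(b)-\Phi(b_{-i})\le\Phi(r_i+b_{-i})-\Phi(b_{-i}),$$

with equality when $b_i=r_i$. The right side is at least $r_i\cdot\nabla\Phi(b_{-i})$, which is an expected reward and hence nonnegative. The formula for realized utility is immediate from (2).

Convexity also gives $\Phi(t)-\Phi(0)\le t\cdot\nabla\Phi(t)\le V^*(t)$. The first inequality yields the welfare bound. The two together give

$$\mathbb E|\hat\Phi(t)-V^*(t)|=\Phi(t)-V^*(t)+2\,\mathbb E\big(V^*(t)-\hat\Phi(t)\big)^+\le2\varepsilon(t).\qquad\square$$

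### 3.2 Advantages and Reward-Free Exploration

Let $Q^0(z;t)$ be the expected $t$-reward from playing $z$ and then playing $a_0$ until the episode ends. Define

$$V^0(t)=Q^0((1,s_1,a_0);t),\qquad \mathrm{Adv}((h,s,a);t)=Q^0((h,s,a);t)-Q^0((h,s,a_0);t).$$

Both are linear in $t$, and the advantage of $a_0$ is zero. Telescoping along a trajectory gives the performance difference identity [KL02]. For the occupancy $q$ of any randomized, history-dependent policy,

$$t\cdot q=V^0(t)+\sum_zq(z)\,\mathrm{Adv}(z;t).\tag{3}$$

**Theorem 1** ([JKSY20], Theorem 3.3). *For $\delta,p\in(0,1)$, there is an efficient algorithm that ignores rewards, uses $O\big(S^3AH^5\delta^{-1}\log^3(SAH/(p\delta))\big)$ episodes, and outputs a mixture of policies $\psi$. With probability at least $1-p$, its occupancy $\varrho$ satisfies $q(z)\le2SAH\,\varrho(z)$ for every occupancy $q$ and every pair $z=(h,s,a)$ such that some policy reaches $s$ at step $h$ with probability at least $\delta$.*

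## 4 Exact Transfer from the Empirical Model

A *path* is a sequence $\sigma=(z_1,\dots,z_h)$ with $z_j=(j,s_j,a_j)$, beginning at the start state. Fix continuation factors $c(z)\in[0,1]$, with $c(z)=0$ when $m(z)=0$.

**Definition 2.** A *$c$-stable plan* assigns a weight $w_\omega(\sigma)\ge0$ to every table and path, with $w_\omega(\emptyset)=1$, such that:

- **(P1)** $\sum_a w_\omega(\sigma,(h+1,s,a))\le w_\omega(\sigma)$ for every path $\sigma$ of length $h<H$ and every state $s$ (with $s=s_1$ if $h=0$);
- **(P2)** $c(z)\,w_{\omega'}(\sigma)\le w_\omega(\sigma)$ whenever $\sigma$ ends in $z$ and the tables $\omega,\omega'$ differ in at most one entry, which lies in row $z$.

Its *empirical occupancy* is

$$\hat q_\omega(z)=\sum_{\sigma\text{ ending in }z}w_\omega(\sigma)\,\Gamma_\omega(\sigma),\qquad \Gamma_\omega(z_1,\dots,z_h)=\prod_{j<h}c(z_j)\hat P_\omega(s_{j+1}\mid z_j).$$

One may think of $w_\omega(\sigma)$ as the probability of choosing the actions of $\sigma$ when presented with its states. Slack in (P1) is a decision to stop.

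> **Algorithm 1: Execution by Exchange**
>
> Start with the table $\omega$ and the empty path $\sigma$. For $h=1,\dots,H$:
>
> 1. In the current state $s$, choose $z=(h,s,a)$ with probability $w_\omega(\sigma,z)/w_\omega(\sigma)$. With the remaining probability, halt.
> 2. Play $z$, append it to $\sigma$, and observe the next state $s'$. If $c(z)=0$, halt.
> 3. Form $\omega'$ by overwriting a uniformly random entry of row $z$ with $s'$.
> 4. With probability $c(z)\,w_{\omega'}(\sigma)/w_\omega(\sigma)$, set $\omega\leftarrow\omega'$ and continue. Otherwise halt.
>
> After halting, play $a_0$ in all remaining steps.

Conditions (P1) and (P2) make these valid probabilities. We call a pair *active* if it is played in Step 2.

**Theorem 2.** *For every $P$, every choice of row sizes and every $c$-stable plan,*

$$\Pr[z\text{ is active}]=\mathbb E_\omega\,\hat q_\omega(z)\qquad\text{for all }z.$$

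*Proof.* Let $p(\omega)$ be the probability of drawing the table $\omega$. We prove by induction on the length of $\sigma$ that

$$\Pr[\sigma\text{ is played actively, and the table held at its last pair is }\omega]=p(\omega)\,w_\omega(\sigma)\,\Gamma_\omega(\sigma).\tag{4}$$

For length one this is Step 1. Suppose (4) holds for a path $\sigma$ ending in $z$. If $c(z)=0$, both sides vanish for every extension, so assume $c(z)>0$.

Fix a table $\omega'$ and a state $s'$. If $w_{\omega'}(\sigma)=0$, the algorithm never continues from $\sigma$ with this table, and by (P1) both sides again vanish. Otherwise, fix a position in row $z$ where $\omega'$ has entry $s'$. Let $\omega^x$ be $\omega'$ with that entry changed to $x$. By (P2), $w_{\omega^x}(\sigma)>0$ for all $x$.

The probability of playing $\sigma$, observing $s'$, choosing this position and continuing with $\omega'$ is

$$\sum_x p(\omega^x)\,w_{\omega^x}(\sigma)\,\Gamma_{\omega^x}(\sigma)\cdot\frac{P(s'\mid z)}{m(z)}\cdot\frac{c(z)\,w_{\omega'}(\sigma)}{w_{\omega^x}(\sigma)}.$$

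The factor $\Gamma_{\omega^x}(\sigma)$ involves only rows of earlier steps, so it equals $\Gamma_{\omega'}(\sigma)$. Independence of the entries gives $\sum_xp(\omega^x)P(s'\mid z)=p(\omega')$. Summing over the $m(z)\hat P_{\omega'}(s'\mid z)$ possible positions, we obtain

$$p(\omega')\,w_{\omega'}(\sigma)\,\Gamma_{\omega'}(\sigma)\,c(z)\,\hat P_{\omega'}(s'\mid z).$$

Multiplying by the probability in Step 1 proves (4) for each extension of $\sigma$. The theorem follows by summing (4) over tables and paths. $\square$

## 5 Environments with a Null Action: Soft Planning

**Theorem 3.** *Suppose $a_0$ is null and reports are direct. Given a table and $K\ge1$, there is a polynomial-time potential scheme with*

$$\varepsilon(t)\le2B\Big(H^{3/2}\sqrt{S/K}\,\log(eA)+D(t)\Big).$$

*With the payments (2), it is ex-post IR.*

Set $\tau=B\sqrt{SH/K}$, and let $c(z)=\exp(-HB/(\tau m(z)))$ for nonempty rows. Given $b\in\mathcal R$, put $V_{H+1}=0$ and define, for $z=(h,s,a)$,

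$$Q(z)=b(z)+c(z)\sum_{s'}\hat P_\omega(s'\mid z)V_{h+1}(s'),\qquad V_h(s)=\tau\log\Big(\frac1A\sum_ae^{Q(h,s,a)/\tau}\Big).$$

Let $\hat\Phi(b)=V_1(s_1)$, and let $w_\omega(\sigma)$ be the product along $\sigma$ of the action probabilities $\frac1Ae^{(Q(h,s,a)-V_h(s))/\tau}$. The scheme runs Algorithm 1 with this plan. The estimators always use the original table.

**Lemma 2.** *The plan is $c$-stable.*

*Proof.* Condition (P1) holds with equality. All values lie in $[0,B]$. Changing one entry of row $z$, at step $h$, therefore changes $Q(z)$ by at most $B/m(z)$. It leaves the other $Q$-values at steps $h$ and later unchanged.

The recursion is monotone and nonexpansive in the maximum norm. Hence all $Q$- and $V$-values at steps up to $h$ move in the same direction, by at most $B/m(z)$. Each action probability changes by a factor of at most $e^{B/(\tau m(z))}$, and a path contains at most $H$ of them. $\square$

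*Proof of Theorem 3.* For every table, $\hat\Phi$ is convex and nondecreasing in $b$, and $\hat\Phi(0)=0$. The chain rule gives $\nabla\hat\Phi(b)=\hat q_\omega$. Put $\Phi=\mathbb E\hat\Phi$. Rewards after halting are zero, so Theorem 2 shows that this is a potential scheme. Monotonicity of $\hat\Phi$ gives ex-post IR. Each step of Algorithm 1 solves the recursion once, in polynomial time.

It remains to bound the error. Write $q=q_t$. Let $\hat J$ and $J$ be the values of the corresponding deterministic policy under the substochastic transitions $c\hat P_\omega$ and $cP$. Then

$$\hat\Phi(t)\ge\hat J-H\tau\log A,\qquad J\ge V^*(t)-B\sum_zq(z)(1-c(z)).$$

By telescoping,

$$\hat J-J=\sum_z\tilde q(z)\,c(z)\,\big\langle\hat P_\omega(\cdot\mid z)-P(\cdot\mid z),\,J_{h+1}\big\rangle.$$

Here $\tilde q$ is the policy's occupancy under $c\hat P_\omega$, and $J_{h+1}$ is its value function under $cP$. The number $\tilde q(z)$ is independent of row $z$ and has mean at most $q(z)$. Consequently,

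$$\varepsilon(t)\le H\tau\log A+B\sum_zq(z)(1-c(z))+\frac B2\sum_{z:\,m(z)>0}\frac{q(z)}{\sqrt{m(z)}}.$$

Split $q(z)$ into $(q(z)-m(z)/K)^+$ and $\min\{q(z),m(z)/K\}$. The first part contributes at most $\frac32BD(t)$. For the second, use $1-c(z)\le HB/(\tau m(z))$ and (1). It contributes at most

$$\frac{SH^2B^2}{\tau K}+\frac{BH}2\sqrt{S/K}.$$

Substituting $\tau$ proves the bound. $\square$

**Corollary 1.** *In the setting of Theorem 3, suppose an offline table, unseen by the agents, satisfies $m(z)\ge Kq_r(z)$ for all $z$. Then the mechanism loses $O(nH^{5/2}\sqrt{S/K}\log(eA))$ expected welfare per episode. It is exactly truthful whether or not this coverage condition holds.*

## 6 General Environments: Capped Flows and Coins

We now drop the null action and allow sampled reports.

A *probe* of $z=(h,s,a)$ starts in state $s$ at step $h$ and draws a fair sign $\varsigma$. It plays $a$ if $\varsigma=1$ and $a_0$ otherwise, and then plays $a_0$ to the end. Let $R\in[0,B]$ be the total reported reward from step $h$ onward. The probe produces a *coin* equal to $\frac12$ with probability $\frac12+\frac{\varsigma R}{2B}$, and to $-\frac12$ otherwise. Under total report $b$, its mean is

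$$y_z(b)=\frac{\mathrm{Adv}(z;b)}{4B}.$$

Omitting agent $i$'s reports gives a coin with mean $y_z(b_{-i})$ from the same probe.

**Theorem 4.** *Let $K\ge400$ be an integer, and suppose no $m(z)$ equals $1$. Assume we have a table, $m(z)$ probes of each pair $z$, and $K$ episodes of the default policy, all independent. There is a potential scheme for sampled reports with*

$$\varepsilon(t)=O\Big(B\Big(\frac{S\sqrt A\,H^{5/2}}{\sqrt K}+H\,D(t)\Big)\Big).$$

### 6.1 The Scheme

Set

$$\tau=3\sqrt{H/K},\qquad\eta=\frac1{K\tau}\le\frac1{60},\qquad\kappa=20\eta\le\frac13,\qquad\lambda=e^{-68H\eta},$$

and let $c(z)=\lambda$ for nonempty rows. Let $\Pi$ be the set of all $A^{SH}$ deterministic Markov policies.

**Capped flows.** For $\pi\in\Pi$, start from $I^\pi(1,s)=\mathbf 1[s=s_1]$ and define

$$f^\pi(z)=\mathbf 1[a=\pi(h,s)]\,\min\{\lambda I^\pi(h,s),\,m(z)/K\}\qquad\text{for }z=(h,s,a),$$

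$$I^\pi(h+1,s')=\lambda\sum_{z\text{ at step }h}f^\pi(z)\,\hat P_\omega(s'\mid z).$$

The flow at each step has total mass at most one. Put $\theta^\pi(z)=f^\pi(z)/I^\pi(h,s)$, with $0/0=0$. Then $\sum_a\theta^\pi(h,s,a)\le\lambda$, and $\theta^\pi(z)$ depends only on rows of earlier steps. By induction,

$$f^\pi(z)=\sum_{\sigma\text{ ending in }z}\Gamma_\omega(\sigma)\prod_{z'\in\sigma}\theta^\pi(z').\tag{5}$$

**Scores.** Let $Y_z$ be the average of the coins of $z$, or zero if there are none. Put $\gamma(x)=x+\kappa x^2$. On $[-\frac12,\frac12]$ we have $|\gamma|\le1$ and $\gamma'\in[1-\kappa,1+\kappa]$. Define

$$g_\pi=\sum_zf^\pi(z)\,\gamma(Y_z),\qquad F=\tau\log\Big(\frac1{|\Pi|}\sum_\pi e^{g_\pi/\tau}\Big),\qquad\mu(\pi)\propto e^{g_\pi/\tau}.$$

Let $\Psi(y)$ be the expectation of $F$ over the table and independent coins with means $y_z$. Let $\hat V^0(t)$ be the average reported reward of the default episodes. Our estimator and potential are

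$$\hat\Phi(t)=\hat V^0(t)+4BF,\qquad\Phi(t)=V^0(t)+4B\,\Psi(y(t)),$$

where $F$ uses the coins for $t$. Clearly $\mathbb E\hat\Phi=\Phi$. Both $\hat\Phi(b)$ and $\hat\Phi(b_{-i})$ can be computed from sampled reports.

**The plan.** Use the coins for $b$. For a nonempty row $z$, let $\mu^{z,x}$ and $Y^x_z$ be the values of $\mu$ and $Y_z$ when its first coin is replaced by the real number $x$. Set

$$\nu_z(\pi)=\int_{-1/2}^{1/2}\mu^{z,x}(\pi)\,\gamma'(Y_z^x)\,dx.$$

For an empty row, set $\nu_z=\mu$. For a path $\sigma$ ending in $z$, define

$$w_\omega(\sigma)=\sum_\pi\nu_z(\pi)\prod_{z'\in\sigma}\theta^\pi(z').$$

The scheme runs Algorithm 1 with this plan, keeping the coins fixed.

### 6.2 Implementing the Gradient

**Lemma 3.** *For every realization of the coins, the plan is $c$-stable.*

*Proof.* If all scores change by at most $\Delta$, each probability $\mu(\pi)$ changes by a factor of at most $e^{2\Delta/\tau}$. Changing one coin of row $z$ moves each score by at most $2f^\pi(z)/m(z)\le2/K$. Hence

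$$(1-\kappa)e^{-4\eta}\mu(\pi)\le\nu_z(\pi)\le(1+\kappa)e^{4\eta}\mu(\pi).$$

Since $(1+\kappa)/(1-\kappa)\le e^{3\kappa}$, we have $\lambda(1+\kappa)e^{4\eta}\le(1-\kappa)e^{-4\eta}\le1$. Together with $\sum_a\theta^\pi(h,s,a)\le\lambda$, this proves (P1), including the case of the empty path.

Now change one table entry in row $z$, at step $h$. The flows and the factors $\theta^\pi$ at steps up to $h$ do not change. The vector $I^\pi(h+1,\cdot)$ moves by at most $2f^\pi(z)/m(z)\le2/K$ in $\ell_1$. Every later operation is nonexpansive in $\ell_1$, so $f^\pi$ moves by at most $2H/K$, and so does each score. Thus $\nu_z(\pi)$ changes by a factor of at most $e^{4H\eta}\le1/\lambda$. This proves (P2). $\square$

**Lemma 4.** *The episode run with total report $b$ has expected $t$-reward $t\cdot\nabla\Phi(b)$.*

*Proof.* Index the individual coins by $k$. Let $\Delta_kF$ be the value of $F$ with coin $k$ set to $\frac12$, minus its value with that coin set to $-\frac12$. The expectation of $F$ is multilinear in the individual coin means. By symmetry within a nonempty row, and the fundamental theorem of calculus,

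$$\frac{\partial\Psi}{\partial y_z}=m(z)\,\mathbb E\,\Delta_{(z,1)}F=\mathbb E\sum_\pi\nu_z(\pi)f^\pi(z).$$

For an empty row, both ends are zero. By (5), the sum on the right is the empirical occupancy of the plan. The coins are independent of the table, so we may condition on them and apply Theorem 2. It follows that $z$ is active with probability $\partial_z\Psi(y(b))$.

Every inactive pair uses $a_0$ and has advantage zero. By (3), the expected $t$-reward is

$$V^0(t)+4B\sum_z\partial_z\Psi(y(b))\,y_z(t).$$

This equals $t\cdot\nabla\Phi(b)$, because $V^0$ and $y$ are linear. $\square$

### 6.3 Convexity

**Lemma 5.** *The function $\Psi$ is convex on $[-\frac12,\frac12]^{\mathcal Z}$.*

*Proof.* Fix a direction $v$, and write $v_k=v_z$ for a coin $k$ in row $z$. Multilinearity gives

$$v^\top\nabla^2\Psi\,v=\mathbb E\sum_{k\ne l}v_kv_l\,\Delta_k\Delta_lF.$$

We show that the sum is nonnegative for every table and every realization of the coins. Below, expectations are over $\pi\sim\mu$ for this realization. Put $\bar f(z)=\mathbb E_\mu f^\pi(z)$.

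*An exact formula.* Let $\chi_k\in\{\pm1\}$ be the direction in which coin $k$ moves when flipped. Let $e_k(\pi)$ be the factor by which this flip multiplies $e^{g_\pi/\tau}$. Define

$$C_{kl}=\frac{\mathrm{Cov}_\mu(e_k,e_l)}{\mathbb E_\mu e_k\;\mathbb E_\mu e_l}.$$

The matrix $C$ is positive semidefinite. Flipping two distinct coins multiplies $e^{g_\pi/\tau}$ by $e_ke_l\exp(\chi_k\chi_ld_{kl})$. Here $d_{kl}(\pi)=2\kappa f^\pi(z)/(m(z)^2\tau)$ if both coins lie in row $z$, and $d_{kl}=0$ if their rows differ. With $\mu_{kl}\propto\mu e_ke_l$, we obtain

$$\Delta_k\Delta_lF=\tau\chi_k\chi_l\log(1+C_{kl})+\tau\chi_k\chi_l\log\mathbb E_{\mu_{kl}}e^{\chi_k\chi_ld_{kl}}.\tag{6}$$

*The first term.* For a coin $k$ in row $z$, let $\alpha(\pi)=f^\pi(z)/(m(z)\tau)$. The cap on the flow gives $\alpha\le\eta$. Also $|\log e_k|\le2\alpha$. Therefore

$$C_{kk}\le4e^{8\eta}\,\mathbb E_\mu\alpha^2\le\frac{5\eta\,\bar f(z)}{m(z)\tau}\le5\eta^2.$$

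In particular, $|C_{kl}|\le\frac12$ and $\sum_kC_{kk}\le5\eta H/\tau=\frac59$. We use $|\log(1+x)-x|\le x^2$ for $|x|\le\frac12$, positive semidefiniteness, and $C_{kl}^2\le C_{kk}C_{ll}$. These give

$$\begin{aligned}
\tau\sum_{k\ne l}v_kv_l\chi_k\chi_l\log(1+C_{kl})
&\ge-\tau\sum_kv_k^2C_{kk}-\tau\Big(\sum_k|v_k|C_{kk}\Big)^2\\
&\ge-2\tau\sum_kv_k^2C_{kk}\\
&\ge-10\eta\sum_zv_z^2\bar f(z).
\end{aligned}\tag{7}$$

The second line is Cauchy–Schwarz.

*The second term.* It vanishes unless both coins lie in one row $z$. In that case $0\le d_{kl}\le\eta$ and $\mu_{kl}\ge e^{-8\eta}\mu$. For any random variable $d\in[0,\eta]$,

$$\log\mathbb Ee^d\ge\mathbb Ed,\qquad-\log\mathbb Ee^{-d}\ge1-\mathbb Ee^{-d}\ge e^{-\eta}\,\mathbb Ed.$$

For either sign of $\chi_k\chi_l$, the second term of (6) is thus at least

$$\tau e^{-9\eta}\,\mathbb E_\mu d_{kl}\ge\frac{\kappa\bar f(z)}{m(z)^2}.$$

A nonempty row has $m(z)(m(z)-1)\ge m(z)^2/2$ ordered pairs of distinct coins, and each has coefficient $v_z^2$. The total contribution is at least $\frac\kappa2\sum_zv_z^2\bar f(z)$. Since $\kappa=20\eta$, this offsets (7). $\square$

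### 6.4 Bounding the Error

*Proof of Theorem 4.* Lemmas 3–5 show that we have a potential scheme. We bound its error at $t$, writing $y=y(t)$.

*Noise in the coins.* For every $\pi$, Cauchy–Schwarz and the cap give

$$\sum_zf^\pi(z)|Y_z-y_z|\le\Big(H\sum_z\frac{m(z)}K(Y_z-y_z)^2\Big)^{1/2}=:\zeta.$$

The variance of $Y_z$ is at most $1/(4m(z))$, so $\mathbb E\zeta\le\frac H2\sqrt{SA/K}$. Applying this at $t=0$, and using $F\le\max_\pi g_\pi$, we get

$$\Phi(0)\le4B\Big(\tfrac H2\sqrt{SA/K}+\tfrac{\kappa H}4\Big).\tag{8}$$

*Noise in the flow.* Let $q=q_t$, and let $f$ and $I$ belong to the corresponding policy. Let $\rho_h$ be the $\ell_1$ distance between $f$ and $q$ at step $h$. Let $\iota_h$ be the $\ell_1$ distance between $I(h,\cdot)$ and the policy's true state distribution, so that $\iota_1=0$. The definitions imply

$$\rho_h\le\iota_h+(1-\lambda)+\sum_{z\text{ at step }h}\big(q(z)-m(z)/K\big)^+,$$

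$$\iota_{h+1}\le\rho_h+(1-\lambda)+\Big\|\sum_{z\text{ at step }h}f(z)\big(\hat P_\omega(\cdot\mid z)-P(\cdot\mid z)\big)\Big\|_1.$$

Condition on the rows of earlier steps. Coordinate $s'$ of the last vector has mean zero and, by the cap, variance at most $\frac1K\sum_zf(z)P(s'\mid z)$. Its expected norm is therefore at most $\sqrt{S/K}$. Since $1-\lambda\le23\sqrt{H/K}$, summing the recurrences gives

$$\mathbb E\|f-q\|_1\le H^2\Big(46\sqrt{H/K}+\sqrt{S/K}\Big)+H\,D(t).\tag{9}$$

*Combining the bounds.* We have $\gamma(x)\ge x$ and $|y_z|\le\frac14$. Keeping only this policy in the sum that defines $F$,

$$F\ge\sum_zq(z)y_z-\tfrac14\|f-q\|_1-\zeta-\tau SH\log A.$$

By (3), $V^*(t)=V^0(t)+4B\sum_zq(z)y_z$. Also $\mathbb E|\hat V^0(t)-V^0(t)|\le B/(2\sqrt K)$. Substituting (8), (9) and the values of $\tau$ and $\kappa$, and using $\log A\le\sqrt A$, proves the theorem. $\square$

## 7 Truthful Online Learning of the Dynamic VCG Mechanism

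**Theorem 5.** *For every $n,S,A,H$ and $T$, there is a mechanism for sampled reports that, in every MDP, is truthful and IR, has no deficit, and satisfies*

$$\max\Big\{\mathrm{Reg}_W,\ \max_i\mathrm{Reg}_i\Big\}=O\Big(nSAH^{7/2}T^{2/3}+nS^3AH^6T^{1/3}\log^3(2SAHT)\Big).$$

*With a null action and direct reports, the mechanism can also be made ex-post IR and polynomial-time.*

> **Mechanism 1**, with $K=\lceil T^{2/3}\rceil$ and $N=2SAHK$
>
> **Phase 1: Exploration.** No payments are made.
>
> 1. Compute $\psi$ by Theorem 1, with $\delta=p=K^{-1/2}$.
> 2. For each $h$, run $N$ episodes of $\psi$. From each, record only the pair and the transition at step $h$.
> 3. For each $h$, run $N$ further episodes. Follow $\psi$ until it selects a pair $z$ at step $h$, and finish the episode as a probe of $z$.
> 4. Run $K$ episodes of the default policy.
> 5. Let $m_1(z)$ and $m_2(z)$ count the transitions and probes obtained for $z$. Let $m(z)$ be their minimum, replaced by $0$ if it equals $1$. Keep the first $m(z)$ of each.
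>
> **Phase 2: Exploitation.** In every remaining episode, run the scheme of Theorem 4 (or Theorem 3), starting from the original table and the same coins. Charge the payments (2).

*Proof of Theorem 5.* Phase 1 has length

$$T_0=O\big(SAH^2K+S^3AH^5\sqrt K\log^3(SAHK)\big).$$

If $K<400$ or $T_0>T$, always play $a_0$ and charge nothing. The trivial regret bound $nHT$ then suffices.

*Incentives.* The actions in Phase 1 do not depend on the reports. Hence neither do the agents' rewards in that phase, nor $\psi$ and the counts. Condition on $\psi$ and on the pair selected at the designated step of each episode in Steps 2 and 3. By the Markov property, the retained transitions, probes and default episodes are independent and have the required distributions.

Lemma 1 now applies to each episode of Phase 2. These episodes share data, but linearity of expectation needs no independence. Truthfulness, IR and absence of a deficit follow.

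*Coverage.* Fix $t$ and write $q=q_t$. Suppose Theorem 1 succeeds. If the state of $z$ is not reachable at its step with probability $\delta$, then $q(z)<\delta$. Otherwise, for $q(z)>0$, each $m_j(z)$ is binomial with mean $M=N\varrho(z)\ge Kq(z)$. Thus

$$\mathbb E\big(Kq(z)-m_j(z)\big)^+\le\frac{Kq(z)}M\,\mathbb E\big(M-m_j(z)\big)^+\le\sqrt{Kq(z)}.$$

Moreover $m(z)\ge\min_jm_j(z)-1$, and always $D(t)\le H$. Using (1),

$$\mathbb ED(t)\le2H\sqrt{S/K}+SH/K+SH\delta+pH=O(SH/\sqrt K).$$

Either scheme therefore has $\mathbb E\varepsilon(t)=O(nS\sqrt A\,H^{7/2}/\sqrt K)$.

*Regret.* Lemma 1 gives

$$\mathrm{Reg}_W\le nHT_0+T\,\mathbb E\varepsilon(r),\qquad\mathrm{Reg}_i\le HT_0+2T\,\mathbb E\big[\varepsilon(r)+\varepsilon(r_{-i})\big].$$

Substituting $K$ proves the bound. The last assertion follows from Theorem 3, because Phase 1 is efficient and gives nonnegative utility. $\square$

## Appendix A: Lower Bounds

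### A.1 The Exponent Is Optimal

We adapt the two-point argument of [KGJS23, QLM+22] to show that $T^{2/3}$ remains necessary when the rewards are known exactly.

**Theorem 6.** *For every mechanism, there is an instance with $n=H=2$, constant $S$ and $A$, a null action and direct reports, in which $\max\{\mathrm{Reg}_W,\mathrm{Reg}_1\}\ge T^{2/3}/32$.*

*Proof.* At the first step, action $a_1$ leads to state $x_1$. Action $a_2$ leads to $x_2$ with probability $p$, and otherwise to a state without rewards. The null action also leads to that state. Agent $i$ earns $1$ for a non-null action in $x_i$ at the second step, and earns nothing elsewhere. Then $V^*(r)=1$ and $u_1^*=1-p$.

Let $\Delta=T^{-1/3}/4$, and compare $p=\frac12$ with $p=\frac12+\Delta$. Suppose $\mathrm{Reg}_W\le T^{2/3}$ in the first instance. Then at most $2T^{2/3}$ episodes begin with $a_2$ in expectation. The relative entropy between the two distributions of transcripts is at most $3\Delta^2\cdot2T^{2/3}=\frac38$. By Pinsker's inequality, their total variation distance is below $\frac12$.

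The utility $U_1$ is a function of the transcript, and its two targets differ by $T\Delta$. In one of the instances it therefore misses its target by at least $T\Delta/2$ with probability at least $\frac14$. This gives $\mathrm{Reg}_1\ge T\Delta/8$. $\square$

### A.2 Time-Varying Misreports

**Theorem 7.** *Suppose reports are sampled, and truthful reporting must also be optimal against strategies that vary the reported values over time. Then every exactly truthful mechanism has $\mathrm{Reg}_W\ge T/8$ on some instance with $H=1$ and $n=2$.*

*Proof.* In each episode the seller serves one of two agents. Agent 2 is truthful and has constant reward $\frac12$. Agent 1 has Bernoulli rewards with mean $\vartheta\in\{\frac14,\frac34\}$.

For $\beta\in\{0,1\}^T$, consider the strategy in which agent 1 reports $\beta_j$ whenever she is served in episode $j$. Let $X(\beta)$ be the expected number of times she is served, and $p(\beta)$ her expected payment. Neither depends on $\vartheta$, and her expected utility is $\vartheta X(\beta)-p(\beta)$.

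Truthful reporting induces the same allocations and payments as drawing the bits of $\beta$ independently with mean $\vartheta$. Each allocation is chosen before that episode's reward is drawn. So her truthful utility is the corresponding average of $\vartheta X(\beta)-p(\beta)$.

Every $\beta$ has positive probability, and none may give more than the average. Hence $\vartheta X(\beta)-p(\beta)$ is constant in $\beta$. Subtracting the identities for the two values of $\vartheta$ shows that $X(\beta)$ is a constant $X$. The welfare regrets in the two instances are $X/4$ and $(T-X)/4$, and one of them is at least $T/8$. $\square$
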